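# The two tails of the diameter of the Brownian sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brownian sphere is the scaling limit of large random planar maps. Exact formulas are available for its typical distance and its radius, but not for its diameter $D$. We determine both tails of $D$. As $r\to\infty$, we prove that $\mathbb P(D>r)\sim 1152\sqrt6\,r^4\exp(-\frac32r^{4/3})$. As $r\to0$, we prove that $-\log\mathbb P(D\le r)\sim16\lambda_c r^{-4}$, where $\lambda_c\approx350.5$ is given by an elliptic integral. The proofs adapt the decomposition of Lévy trees along their diameter due to Duquesne and Wang. A long sphere splits into two asymptotically independent ends: one is read from a spinal decomposition, and the other is identified by re-rooting. In a short sphere, the midpoint of the diameter is replaced by a bounded number of centres.

## 1 Introduction and main results

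The Brownian sphere, or Brownian map, is a random compact metric measure space introduced by Marckert & Mokkadem [17]. Le Gall [13] and Miermont [19] proved that it is the scaling limit of uniform planar quadrangulations. Several of its metric statistics are exactly solvable. For the distance $\Delta$ between two uniform points, see Ambjørn & Watabiki [1] and Bouttier, Di Francesco & Guitter [2]; for three points, see Bouttier & Guitter [4]. Chassaing & Schaeffer [7] identified the radius $R$ seen from a uniform point with the width of the range of the Brownian snake, which was analysed by Delmas [9] and in [3].

This article concerns the diameter $D$, whose law is unknown. The codings behind the results above record distances to a few distinguished points, whereas $D$ involves all pairs of points. To our knowledge, the recorded tail estimates for $D$ come from the inequalities $R\le D\le2R$. Miller & Sheffield [20] derive diameter bounds from the large deviations of Serlet [21] for the snake, which are of logarithmic precision; Chapuy, Fusy, Giménez & Noy [5] give discrete bounds. These inequalities leave a factor $2^{4/3}$ undetermined in the exponent at infinity, and a factor $16$ in the exponent at zero. We obtain an exact equivalent at infinity (Theorem 1.2) and the exact exponential rate at zero (Theorem 1.3). We do not obtain the whole law of $D$.

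Our approach comes from the work of Duquesne & Wang [10] on Lévy trees. They cut the tree at the midpoint of its diameter, read the law of one half from a Williams-type decomposition, and identify the other half by invariance under re-rooting. The sphere has no cut point, but a long sphere has narrow necks, and we carry out their argument at such a neck (Theorem 1.1). For a short sphere, a covering theorem of Chepoi, Estellon & Vaxès [8] provides a substitute for the midpoint. The results that we quote are stated as (A1)–(A6) in the Appendix.

**The Brownian sphere.** Let $\mathbb N_x$ be the excursion measure of the one-dimensional Brownian snake started at $x$ (see [11]). It describes a real tree $\mathcal T$ with root $\rho$, a mass measure $\mu$ of total mass $\sigma$, a contour $p:\mathbb R/\sigma\mathbb Z\to\mathcal T$, and Brownian labels $Z:\mathcal T\to\mathbb R$ with $Z_\rho=x$. The normalisation is
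$$\mathbb N_0(\sigma\in dv)=\frac{dv}{2\sqrt{2\pi}\,v^{3/2}},\qquad \mathbb N_0[1-e^{-\lambda\sigma}]=\sqrt{\lambda/2},\qquad \mathbb N_0(\min Z<-a)=\frac3{2a^2}.$$

An *arc* from $x$ to $y$ is a portion of the contour, run in either direction, that starts at $x$ and ends at $y$. Its *cost* is $Z_x+Z_y-2m$, where $m$ is the least label on the arc. Let $d(x,y)$ be the infimum of the total cost of a finite chain of arcs from $x$ to $y$. The Brownian sphere $(\mathcal S,d,\mu)$ is the quotient of $\mathcal T$ by $\{d=0\}$. We write $B(x,r)$ for its closed balls.

The minimal label is reached at a unique point $x_*$, and $d(x,x_*)=Z_x-\min Z$. Under $\mathbb N_0$ we set
$$\Delta=d(\rho,x_*)=-\min Z,\qquad R=\max_xd(x_*,x)=\max Z-\min Z,\qquad D=\max_{x,y}d(x,y).$$
The standard sphere has law $\mathbb P=\mathbb N_0(\,\cdot\mid\sigma=1)$. Conditioning on $\sigma=v$ instead multiplies distances by $v^{1/4}$.

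**The two ends of a long sphere.** We set
$$\mathbb M=e^{-\sigma/2}\,\mathbb N_0,\qquad \mathbb M_s=\tfrac16\sqrt{3\pi s}\;e^{2s}\,\mathbb M .$$
For a functional $Y$ of the labelled tree, we write $Y\Rightarrow Y_\infty$ if, for all $f\in C_c(\mathbb R^2)$ and all bounded continuous $\Psi$,
$$\lim_{s\to\infty}\mathbb M_s\big[f(\Delta-s,\sigma-s)\Psi(Y)\big]=\langle f\rangle\,\mathbb E[\Psi(Y_\infty)],\quad\text{where}\quad\langle f\rangle=\iint f(t,v)\,2e^{-2t}\,dt\,dv .$$
The functionals of interest are
$$H=\max Z=R-\Delta,\qquad A=\int e^{4Z}d\mu,\qquad \Theta=\iint e^{4(d(x,y)-\Delta)}\mu(dx)\mu(dy).$$

Let $\mathbf Q$ be the law of the following infinite labelled tree. Its spine $[0,\infty)$ is labelled by a Brownian motion $X$ with drift $-2$ started at $0$. On each side, trees are grafted according to an independent Poisson measure with intensity $2\,dt\,e^{-\sigma/2}\mathbb N_{X_t}$. We denote by $(H_\infty,A_\infty)$ the value of $(\sup Z,\int e^{4Z}d\mu)$ under $\mathbf Q$.

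**Theorem 1.1.** *The variables $H_\infty$ and $A_\infty$ are a.s. finite. If $(H'_\infty,A'_\infty)$ is an independent copy of $(H_\infty,A_\infty)$, then*

(i) $(H,A)\Rightarrow(H_\infty,A_\infty)$;

(ii) $(D-\Delta,\Theta)\Rightarrow(H_\infty+H'_\infty,\;2A_\infty A'_\infty)$.

**The tail at infinity.** The product structure in Theorem 1.1 leads to the following result.

**Theorem 1.2.** *As $r\to\infty$,*
$$\mathbb P(D>r)\sim\frac{\mathbb P(R>r)^2}{2\,\mathbb P(\Delta>r)}\sim1152\sqrt6\;r^4\,e^{-\frac32r^{4/3}}.$$

**The tail at zero.** Let $\mathsf K(m)=\int_0^{\pi/2}(1-m\sin^2\theta)^{-1/2}d\theta$, and set
$$\lambda_c=8\max_{0<m<1}\big(16m(1-m)-1\big)\mathsf K(m)^4\approx350.5 .$$

**Theorem 1.3.** *We have*
$$\lim_{r\to0}r^4\log\mathbb P(D\le2r)=\lim_{r\to0}r^4\log\mathbb P(R\le r)=-\lambda_c .$$

The table compares the estimates proved below with those for the Brownian tree, in the normalisation of [10] (see also Szekeres [23]).

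| regime | quantity | Brownian tree | Brownian sphere |
|---|---|---|---|
| $r\to\infty$ | $\mathbb P(\Delta>r)$ | $e^{-r^2}$ | $4\sqrt6\,r^{4/3}e^{-\frac32r^{4/3}}$ |
| $r\to\infty$ | $\mathbb P(R>r)$ | $4r^2e^{-r^2}$ | $96\sqrt6\,r^{8/3}e^{-\frac32r^{4/3}}$ |
| $r\to\infty$ | $\mathbb P(D>r)$ | $8r^4e^{-r^2}$ | $1152\sqrt6\,r^{4}e^{-\frac32r^{4/3}}$ |
| $r\to0$ | $-\log\mathbb P(R\le r)$ | $\pi^2r^{-2}$ | $\lambda_cr^{-4}$ |
| $r\to0$ | $-\log\mathbb P(D\le r)$ | $4\pi^2r^{-2}$ | $16\lambda_cr^{-4}$ |

**Remark 1.1.** Our claim of novelty concerns $D$. The estimates for $\Delta$ and $R$ involve only the range of the labels, for which exact transforms are given in [2, 3, 9]. In particular, $\lambda_c$ corresponds to the critical point of labelled trees between two walls [3]. We prove these estimates in the form that we need.

**Remark 1.2.** To pass from Theorem 1.1 to Theorem 1.2, we divide by an exponential integral. This device was used by Siegmund & Yakir [22] for maxima of random fields.

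Sections 2, 3 and 4 contain the proofs of Theorems 1.1, 1.2 and 1.3 respectively. The letters $c,C$ denote positive constants that may change from line to line.

## 2 Proof of the decomposition into two ends

### 2.1 Cutting the spine

The *spine* is the path from $\rho$ to $x_*$ in $\mathcal T$. For $0<k<\Delta$, let $z_k$ be its first point with label $-k$. This point splits $\mathcal T$ into a *head* $\mathcal T_k^-\ni\rho$ and a *tail* $\mathcal T_k^+\ni x_*$. They meet only at $z_k$ and correspond to complementary intervals of the contour.

We view $\mathcal T^+_k$ as a labelled tree rooted at $z_k$, with labels shifted by $k$. It defines its own pseudometric $d'$, and $\Delta(\mathcal T_k^+)=\Delta-k$. We write $\sigma_k,H_k,A_k$ for the values of $\sigma,H,A$ on the head, and we set
$$\eta_k=-k-\min_{\mathcal T_k^-}Z\ \ge0 .$$
The notation for heads also applies under $\mathbf Q$. The first lemma shows that the sphere has a neck when $\eta_k$ is small.

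**Lemma 2.1.** *For $x\in\mathcal T_k^-$ and $y\in\mathcal T_k^+$,*
$$0\le d(x,y)-\big(Z_x+k+d'(z_k,y)\big)\le2\eta_k .$$

**Proof.** Write $z=z_k$. Consider a chain starting from a point $x$, and an arc of this chain, from $a$ to $b$, that visits $z$ and has least label $m$. The cost of the chain up to $b$ is at least
$$(Z_x-Z_a)+(Z_a+Z_b-2m)=(Z_x-Z_z)+(Z_z+Z_b-2m).\tag{2.1}$$
The last bracket is at least the cost of the portion of the arc that follows its last visit to $z$.

Take a chain of $\mathcal T$ from $x$ to $y$, and apply (2.1) to its last arc that meets the head. This arc visits $z$. Its final portion and the subsequent arcs form a chain of $\mathcal T_k^+$ from $z$ to $y$. This proves the lower bound.

Next take a chain of $\mathcal T_k^+$ from $z$ to $y$, and apply (2.1) to its last arc that visits $z$. The final portion and the subsequent arcs are arcs of $\mathcal T$, so $d(z,y)\le d'(z,y)$. Finally, an arc inside the head gives $d(x,z)\le Z_x+k+2\eta_k$. ∎

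**Lemma 2.2.** *Under $\mathbb M$ restricted to $\{\Delta>k\}$, the pair $(\mathcal T_k^-,\mathcal T_k^+)$ has distribution*
$$e^{-2k}\,\mathbf 1_{\{\Delta(\mathcal T_k^+)>\eta_k\}}\;\mathbf Q(d\mathcal T_k^-)\,\mathbb M(d\mathcal T_k^+).$$

**Proof.** By (A3) and the strong Markov property, under $\mathbb N_0(\,\cdot\mid\Delta=a)$ the tail is independent of the head and has law $\mathbb N_0(\,\cdot\mid\Delta=a-k)$.

Let $\mathbf W$ be the law of a Brownian spine $X$ stopped at its hitting time $T$ of $-k$, with grafts of intensity $2\,dt\,\mathbb N_{X_t}$ on each side. By Girsanov's theorem, the spine of the head has density
$$\Big(\frac a{a-k}\Big)^3\exp\Big(-6\int_0^T(a+X_t)^{-2}dt\Big)$$
with respect to $\mathbf W$. The exponential is the conditional probability under $\mathbf W$ that no graft reaches $-a$. Hence the head has law $(a/(a-k))^3\mathbf 1_{\{\eta_k<a-k\}}\mathbf W$. Integrating against $3a^{-3}da$ shows that under $\mathbb N_0$ the pair has distribution $\mathbf 1_{\{\Delta(\mathcal T_k^+)>\eta_k\}}\mathbf W\otimes\mathbb N_0$.

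Weighting $\mathbf W$ by $e^{-\sigma_k/2}$ multiplies the intensity of the grafts by $e^{-\sigma/2}$ and weights the spine by $e^{-2T}$. Since $e^{2k-2T}$ is the density that produces the drift $-2$, the lemma follows. ∎

We set $g(a)=3/(2\sinh^2a)$ and $\phi(a)=-g'(a)=3\cosh a/\sinh^3a$. By (A2), $\mathbb M(\Delta>a)=g(a)$.

**Lemma 2.3.** *Under $\mathbf Q$, for $k\ge1$, the variable $\sigma_k$ has mean $k$ and a density bounded by $Ck^{-1/2}$. Under $\mathbb M$, on $\{\Delta\ge1\}$, the pair $(\Delta,\sigma)$ has a density $q(a,v)\le Ca^{-1/2}e^{-2a}$. Moreover,*
$$q(a,v)\sim12\,(3\pi a)^{-1/2}e^{-2a}$$
*as $a\to\infty$, uniformly for $v-a$ bounded.*

**Proof.** Let $\omega=(1-2it)^{1/4}$ for $t\in\mathbb R$. We have $\mathbf W[e^{-\lambda\sigma_k}]=\mathbf W[e^{-4T\sqrt{\lambda/2}}]=e^{-2k(2\lambda)^{1/4}}$. This formula and (A2) give, by analytic continuation,
$$\mathbf Q[e^{it\sigma_k}]=e^{-2k(\omega-1)},\qquad \mathbb M[e^{it\sigma};\Delta\in da]=\omega^3\phi(\omega a)\,da .$$
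Now $-2(\omega-1)=it-\frac34t^2+O(t^3)$ and $\operatorname{Re}\omega-1\ge c\min(t^2,|t|^{1/4})$. Also $\phi(z)=12e^{-2z}(1+O(e^{-2\operatorname{Re}z}))$ on $\{\operatorname{Re}z\ge1\}$. Fourier inversion gives the two bounds. The substitution $t=u/\sqrt a$ and dominated convergence give the equivalent. ∎

In particular, the density of $(\Delta-s,\sigma-s)$ under $\mathbb M_s$ converges locally uniformly to $2e^{-2t}$.

For an integer $j\ge1$, *block $j$* is the part of the spine between $z_{j-1}$ and $z_j$, together with its grafts; here $z_0=\rho$. Let $\xi_j$ be the mass of block $j$ plus the maximum of $|Z+j|$ on it. Under $\mathbf Q$ the blocks are i.i.d. up to a shift of labels.

**Lemma 2.4.** *We have $\mathbf Q[\xi_1]<\infty$. Moreover, $\mathbf Q$-a.s., $\liminf\eta_k=0$ as $k\to\infty$ along the integers.*

**Proof.** The mass of block $1$ has mean $1$, and $\sup X$ is exponentially distributed. The spine of block $1$ has mean length $1/2$. So the expected number of its grafts whose labels move by more than $u$ is at most $6u^{-2}$. This proves the first claim.

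By Lemma 2.2, for a.e. $b>0$,
$$\mathbf Q(\eta_k<b)=e^{2k}\phi(k+b)/\phi(b)\ \underset{k\to\infty}{\longrightarrow}\ 12e^{-2b}/\phi(b)>0 .$$
Thus $\{\liminf\eta_k\le b\}$ has positive probability. Any fixed block has no effect on $\eta_k$ for large $k$, so Kolmogorov's zero-one law applies. ∎

Since $\xi_j=o(j)$ a.s., $H_\infty$ and $A_\infty$ are finite.

### 2.2 Proof of Theorem 1.1

Fix $f\ge0$ continuous and supported in $[-L,L]^2$, and write $f_s=f(\Delta-s,\sigma-s)$. Let
$$W=\{|\Delta-s|\le L,\ |\sigma-s|\le L\},\qquad n=\lfloor s-L\rfloor .$$
On $W$ we keep blocks $1,\dots,n-1$, and we redefine block $n$ as the whole of $\mathcal T^+_{n-1}$, with its original labels. For $K\ge1$, set
$$w_j=K+\tfrac1{10}\min(j,n-j),\qquad G_K=W\cap\{\xi_j\le w_j\text{ for all }j\le n\}.$$

**Step 1: the sphere is a tube.** We claim that
$$\lim_{K\to\infty}\limsup_{s\to\infty}\mathbb M_s(W\setminus G_K)=0.\tag{2.2}$$
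For $j<n$ and large $s$, Lemma 2.2 with $k=j$ gives $\mathbb M_s(W,\xi_j>w)\le C_L\mathbf Q(\xi_1>w)$, as follows.

- If $j\le s/2$, integrate first over the tail and use the bound on $q$.
- If $j>s/2$, integrate first over $\sigma_{j-1}$, which is independent of block $j$ and has density $O(s^{-1/2})$. Then use $g(s-L-j)\le C_Le^{-2(s-j)}$.

The second argument, with $k=n-1$, also gives $\mathbb M_s(W,\xi_n>K)\le C_L\mathbb M(\Delta\ge1,\ \sigma+R+1>K)$. Summing over $j$ proves (2.2), because $\mathbf Q[\xi_1]$ and $\mathbb M(\Delta\ge1)$ are finite.

Suppose that $G_K$ holds, that $x$ is in block $i$, and that $y$ is in block $j\ge i$. There is an arc from $x$ to $y$ within the first $j$ blocks, and the labels of these blocks are at least $-j-w_j$. Therefore
$$Z_x\le K-\tfrac12i,\qquad d(x,y)\le j-i+w_i+3w_j\le\Delta+4K-\tfrac12(i+n-j).$$

Let $k$ be an integer with $8K<k\le n/2$. Unless $i\le k<j$, we have $i+n-j\ge k$. Such pairs satisfy $d(x,y)<\Delta$. Since block $j$ has mass at most $w_j$, they contribute at most $C_Ke^{-k}$ to $\Theta$. In the same way,
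$$H=H_k,\qquad0\le A-A_k\le C_Ke^{-k}.\tag{2.3}$$

The remaining pairs are covered by Lemma 2.1. Define
$$H^*=\max_yd(\rho,y)-\Delta,\qquad A^*=\int e^{4(d(\rho,y)-\Delta)}\mu(dy).$$
Then, on $G_K$,
$$\begin{gathered}0\le D-\Delta-H_k-H^*(\mathcal T_k^+)\le2\eta_k,\\ 2A_kA^*(\mathcal T_k^+)\le\Theta\le2e^{8\eta_k}A_kA^*(\mathcal T_k^+)+C_Ke^{-k}.\end{gathered}\tag{2.4}$$

**Step 2: head and tail become independent.** Suppose that $Y\Rightarrow Y_\infty$. Fix $k$, and let $\Psi$ be bounded, measurable, and continuous in its second variable. We claim that
$$\mathbb M_s\big[f_s\Psi(\mathcal T_k^-,Y(\mathcal T_k^+))\big]\longrightarrow\langle f\rangle\,\mathbb E\big[\Psi(\mathcal T_k^-,Y_\infty)\big],\tag{2.5}$$
where, on the right, the head has law $\mathbf Q$ and is independent of $Y_\infty$.

By Lemma 2.2, the left side is the $\mathbf Q$-expectation of
$$e^{-2k}\,\mathbb M_s\big[f(k+\Delta-s,\sigma_k+\sigma-s)\mathbf 1_{\{\Delta>\eta_k\}}\Psi(\mathcal T_k^-,Y)\big],$$
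in which the head is frozen. This expression is uniformly bounded by Lemma 2.3. For large $s$ the indicator can be dropped. Since $\langle f(k+\cdot,\sigma_k+\cdot)\rangle=e^{2k}\langle f\rangle$, dominated convergence proves (2.5).

Taking $Y$ constant, we get $(H_k,A_k)\Rightarrow(H_k,A_k)$ under $\mathbf Q$. Together with (2.2) and (2.3), this proves (i).

**Step 3: the second end.** By (A1), exchanging $\rho$ and $x_*$ preserves $\mathbb M$. This exchange fixes $(\Delta,\sigma)$ and turns $(H,A)$ into $(H^*,A^*)$. Hence (i) gives $(H^*,A^*)\Rightarrow(H'_\infty,A'_\infty)$, and (2.5) applies with $Y=(H^*,A^*)$.

Given $\varepsilon>0$, choose $K$ so that the limsup in (2.2) is at most $\varepsilon$. Choose $k_0>\max(8K,1/\varepsilon)$ with $C_Ke^{-k_0}\le\varepsilon$. Let $\tau$ be the first integer $k\ge k_0$ with $\eta_k\le\varepsilon$. By Lemma 2.4, there is an integer $k_1$ such that $\mathbf Q(\tau>k_1)\le\varepsilon$. By (2.5), $\limsup_s\mathbb M_s[f_s;\tau>k_1]\le\varepsilon\langle f\rangle$.

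The event $\{\tau=k\}$ depends only on $\mathcal T_k^-$. Summing (2.5) over $k\le k_1$ shows that, on $\{\tau\le k_1\}$,
$$\big(H_\tau+H^*(\mathcal T^+_\tau),\,2A_\tau A^*(\mathcal T^+_\tau)\big)\Rightarrow\big(H_\tau+H'_\infty,\,2A_\tau A'_\infty\big).$$
On $G_K\cap\{\tau\le k_1\}$, (2.4) shows that the left side equals $(D-\Delta,\Theta)$ up to additive errors at most $2\varepsilon$ and a factor at most $e^{8\varepsilon}$. Under $\mathbf Q$, $(H_\tau,A_\tau)\to(H_\infty,A_\infty)$ as $\varepsilon\to0$. Letting $\varepsilon\to0$ proves (ii). ∎

## 3 Proof of Theorem 1.2

### 3.1 Preliminary results

Theorem 1.1 describes the sphere as seen from two uniform points. We must exclude that a large diameter is mostly due to thin tips that these points do not detect.

**Lemma 3.1.** *For $s\ge5$ and $r\le1$,*
$$\mathbb M_s\big[\mu(B(x_*,r))^{-3};\ \Delta>s-1,\ |\sigma-s|\le1\big]\le Cr^{-12}.$$

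**Proof.** Write $V_r=\mu(B(x_*,r))=\mu(Z\le\min Z+r)$. First work under $\mathbb N_0(\,\cdot\mid\Delta=1)$. Let $\theta$ be the time spent in $[\frac13,\frac23]$ by the Bessel process of (A3). This process crosses the interval and has bounded drift there, so $\theta$ has negative moments of all orders.

The grafts made at these times whose labels move by less than $\frac13$ lie in $B(x_*,1)$. They are not affected by the constraint in (A3). Since $\mathbb N_0(\max|Z|\ge\frac13)\le27$, the expectation of $e^{-\lambda V_1}$ is at most that of $\exp(-4\theta(\sqrt{\lambda/2}-27))$. This decays faster than any power of $\lambda$, so $V_1^{-3}$ is integrable.

For $a>r$, cutting at $a-r$ and scaling now give
$$\mathbb N_0[V_r^{-3}\mid\Delta=a]\le\mathbb N_0[V_r^{-3}\mid\Delta=r]=Cr^{-12}.$$
Finally, split according to the value $k=\lfloor\Delta\rfloor-1$ and apply Lemmas 2.2 and 2.3. The quantity in the statement is at most
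$$C\sqrt s\,e^{2s}\sum_{k\ge s-3}e^{-2k}k^{-1/2}\,\mathbb M[V_r^{-3};1\le\Delta<2]\le Cr^{-12}.\qquad∎$$

Let $V^D$ be the maximum of $\mu(B(x,1))\wedge\mu(B(y,1))$ over the pairs with $d(x,y)=D$. Let $V^R$ be the maximum of $\mu(B(y,1))$ over the points with $d(x_*,y)=R$.

**Lemma 3.2.** *For $s\ge5$ and $m\le1$,*
$$\mathbb M_s[\sigma^{-2};D>s,V^D\le m,|\sigma-s|\le1]+\mathbb M_s[\sigma^{-1};R>s,V^R\le m,|\sigma-s|\le1]\le Cm .$$

**Proof.** Suppose that $d(x,y)=D>s$ and $V^D\le m$. Put
$$m_j=\mu(B(x,2^{-j}))\wedge\mu(B(y,2^{-j})).$$
By (A4), $\inf_j2^{5j}m_j>0$. So there is a first $j\ge0$ with $m_{j+1}\ge2^{-13}m_j$, and for this $j$ we have $m_j\le2^{-13j}m$.

Write $b_j(u)=\mu(B(u,2^{-j-1}))$. If $x'\in B(x,2^{-j-1})$ and $y'\in B(y,2^{-j-1})$, then $d(x',y')>s-1$ and $b_j(x')\wedge b_j(y')\le m_j$. Hence
$$I_j:=\iint\mathbf 1_{\{d(x',y')>s-1\}}\big(b_j(x')^{-3}+b_j(y')^{-3}\big)\mu(dx')\mu(dy')\ge\frac{m_{j+1}^2}{m_j^{3}}\ge\frac{2^{13j-26}}m .$$
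Thus the indicator of $\{D>s,V^D\le m\}$ is at most $2^{26}m\sum_j2^{-13j}I_j$. By (A1) and Lemma 3.1, $\mathbb M_s[\sigma^{-2}I_j;|\sigma-s|\le1]\le C2^{12j}$. This bounds the first term.

For the second term, take $y$ with $d(x_*,y)=R$, put $m_j=\mu(B(y,2^{-j}))$, and choose $j$ in the same way. Then
$$\int\mathbf 1_{\{d(x_*,y')>s-1\}}b_j(y')^{-3}\mu(dy')\ge m_{j+1}m_j^{-3}\ge2^{13j-13}/m,$$
and we conclude by (A1) and Lemma 3.1 as before. ∎

**Lemma 3.3.** *The constant $\kappa=\mathbf Q[e^{2H_\infty}/A_\infty]$ is finite. Set $\pi_s=4\sqrt6\,s\,e^{-3s/2}$. As $s\to\infty$,*
$$\mathbb P(\Delta>s^{3/4})\sim\pi_s,\qquad\mathbb P(R>s^{3/4})\sim\kappa s\,\pi_s,\qquad\mathbb P(D>s^{3/4})\sim\tfrac12\kappa^2s^2\pi_s .$$

**Proof.** Let $I\subset[-1,1]$ be an interval of positive length, and let $E=\{D>s,\ \sigma-s\in I\}$. By (A1), the conditional expectation of $1/\Theta=e^{4\Delta}/\iint e^{4d}\,d\mu\,d\mu$ given $(\mathcal S,d,\mu)$ is $\sigma^{-2}$. So $\mathbb M_s[\sigma^{-2};E]=\mathbb M_s[1/\Theta;E]$. By Theorem 1.1 (ii), the liminf of this quantity is at least
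$$|I|\int_{\mathbb R}2e^{-2t}\,\mathbb E\Big[\frac{\mathbf 1_{\{t+H_\infty+H'_\infty>0\}}}{2A_\infty A'_\infty}\Big]dt=\tfrac12\kappa^2|I| .$$

For the limsup, note that on $\{V^D>m\}$ we have $\Theta\ge m^2e^{4(D-2-\Delta)}$. This event depends only on $(\mathcal S,d,\mu)$. Hence, with $F(t)=e^8m^{-2}(1\wedge e^{4t})$,
$$\mathbb M_s[\sigma^{-2};E,V^D>m]\le\mathbb M_s\big[\Theta^{-1}\wedge F(\Delta-s);E\big].$$
The contribution of $\{\Delta<1\}$ to the right side is $O(\sqrt s\,e^{-2s})$. On $\{\Delta\ge1\}$, Lemma 2.3 bounds the density of $(\Delta-s,\sigma-s)$ by $C(1+|t|)^{1/2}e^{-2t}$, which is integrable against $F$. So the contribution of $\{|\Delta-s|>L\}$ is uniformly small when $L$ is large.

On $\{|\Delta-s|\le L\}$ the integrand is bounded, and it is almost everywhere continuous for the limit measure. Theorem 1.1 (ii) therefore shows that the limsup of the right side is finite and at most $\frac12\kappa^2|I|$. By Lemma 3.2, first $\kappa<\infty$, and then, letting $m\to0$,
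$$\mathbb M_s[\sigma^{-2};D>s,\sigma-s\in I]\to\tfrac12\kappa^2|I| .$$

The argument for the radius is the same. The conditional expectation of $1/A$ given $(\mathcal S,d,\mu,x_*)$ is $1/\sigma$, and $A\ge me^{4(R-1-\Delta)}$ on $\{V^R>m\}$. Theorem 1.1 (i) then gives $\mathbb M_s[\sigma^{-1};R>s,\sigma-s\in I]\to\kappa|I|$. Lemma 2.3 gives directly $\mathbb M_s(\Delta>s,\sigma-s\in I)\to|I|$.

It remains to fix the mass. Let $(Y,j)$ be $(\Delta,0)$, $(R,1)$ or $(D,2)$. By scaling,
$$\mathbb M_s[\sigma^{-j};Y>s,\sigma-s\in I]=\frac{1+o(1)}{s^j\pi_s}\int_Ie^{-v/2}\,\mathbb P\big(Y>s(s+v)^{-1/4}\big)dv .$$
The probability in the integral is nondecreasing in $v$. Take $I=[0,\delta]$ for an upper bound and $I=[-\delta,0]$ for a lower bound, and let $\delta\to0$. ∎

### 3.2 Computation of the constant

Theorem 1.2 follows from Lemma 3.3 with $s=r^{4/3}$ and from the next lemma.

**Lemma 3.4.** $\kappa=24$.

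**Proof.** We evaluate $\mathbb M[(R-l)_+]$ in two ways as $l\to\infty$.

First, $\mathbb M(R>l)=\int\mathbb M(\sigma\in dv)\,\mathbb P(R>lv^{-1/4})$. The range $v>l^2$ contributes $O(e^{-l^2/2})$, and on the rest Lemma 3.3 applies uniformly. With $v=lw$, Laplace's method gives
$$\mathbb M(R>l)\sim2\kappa\sqrt{3/\pi}\;l^{3/2}\int_0^\infty w^{-13/6}e^{-l(w+3w^{-1/3})/2}dw\sim6\kappa\,le^{-2l}.$$
Hence $\mathbb M[(R-l)_+]\sim3\kappa\,le^{-2l}$.

Second, put $h_l(x)=\mathbb M(\Delta>x,H>l-x)$. By symmetry $\mathbb M(H>a)=g(a)$. Since $R=\Delta+H$,
$$\mathbb M[(R-l)_+]=\int_0^lh_l(x)\,dx+2\int_l^\infty g(x)\,dx .$$
Write $g_1=g(x)$ and $g_2=g(l-x)$. By (A2), each of $g_1$, $g_2$ and $g_1+g_2-h_l$ solves $y''=4y+4y^2$ on $(0,l)$. Therefore
$$h_l''=4h_l\,(1+2g_1+2g_2-h_l)-8g_1g_2,\qquad0\le h_l\le g_1\wedge g_2 .$$
At an interior maximum of $h_l$ on $[1,l-1]$, this gives $h_l\le2g_1g_2\le Ce^{-2l}$. Outside $(1,l-1)$ we have $h_l\le g(l-1)$. So $e^{2l}h_l$ is uniformly bounded.

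Let $x_l\to\infty$ with $l-x_l\to\infty$, and recall that $g(x)\sim6e^{-2x}$. By the equation, the functions $e^{2l}h_l(x_l+\cdot)$ are precompact for local uniform convergence. Every limit is a bounded solution of $h''=4h-288$ on $\mathbb R$, hence equals $72$. Thus $\mathbb M[(R-l)_+]\sim72\,le^{-2l}$, and $\kappa=24$. ∎

## 4 Proof of Theorem 1.3

Since $\mathbb P(R\le r)\le\mathbb P(D\le2r)$, we need an upper bound for the diameter and a lower bound for the radius. Throughout this section, $k\ge3$ is the constant of (A6).

### 4.1 Preliminary results

**Lemma 4.1.** *Let $\lambda,l>0$. The equation $v''=4v^2+2\lambda$ has a real solution on an open interval of length $l$ if and only if $\lambda l^4\le\lambda_c$.*

**Proof.** A maximal solution satisfies $v''\ge2\lambda$, so it tends to $+\infty$ at both ends of its interval. Let $e\in\mathbb R$ be its minimum, and put $w=v-e$ and $h=(3e^2+\frac32\lambda)^{1/2}$. Then $v'^2=\frac83w(w^2+3ew+h^2)$.

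Define $m$ by $3e=2h(1-2m)$, so that $\lambda=\frac29h^2(16m(1-m)-1)$. The substitution $w=h\tan^2(\theta/2)$ shows that the maximal interval has length $l_e=\sqrt{6/h}\,\mathsf K(m)$. Hence
$$\lambda l_e^4=8\big(16m(1-m)-1\big)\mathsf K(m)^4 .$$
As $e$ runs over $\mathbb R$, $m$ takes all the values for which this expression is positive. ∎

Let $a_n(\ell)$ be the number of unrooted planar maps with $n$ edges and $k$ numbered faces, whose vertices have labels in $\{1,\dots,\ell\}$ that differ by at most $1$ along each edge.

**Lemma 4.2.** *Let $0<\lambda<\lambda_c$ and $t=\frac1{12}\exp(\frac89\lambda\ell^{-4})$. For all large $\ell$,*
$$\sum_na_n(\ell)t^n\le C\ell^{5k-10}.$$

**Proof.** Let $T_i$ be the generating function of labelled plane trees with root label $i$ and all labels in $\{1,\dots,\ell\}$, with weight $t$ per edge. Put $M_{ij}=tT_iT_j\mathbf 1_{\{|i-j|\le1\}}$ for $1\le i,j\le\ell$.

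We use the reduction to schemes of [6, 18]. Removing leaves repeatedly and then suppressing vertices of degree $2$ leaves one of finitely many maps, with at most $2k-4$ vertices and $3k-6$ edges. To recover the labelled map, we replace each edge by a labelled path and graft a tree in every corner. There is one corner per half-edge, so a path edge with labels $i,j$ has weight $M_{ij}$. It is therefore enough to prove
$$\max_{i,j}\sum_{m\ge1}(M^m)_{ij}\le C\ell.\tag{4.1}$$

Take $\lambda<\lambda_1<\lambda_2<\lambda_c$. By Lemma 4.1, the equation $v''=4v^2+2\lambda_2$ has a solution $v_2$ on a compact interval containing $[0,1]$ in its interior. For the equation with $\lambda_1$, the function $v_2$ is a lower solution and the constant $\max v_2$ is an upper solution. So that equation has a solution $v\ge v_2$ on the same interval. We have
$$(v-v_2)''\le8v(v-v_2)-2(\lambda_2-\lambda_1).$$
Adding a small constant to $v-v_2$ gives a smooth function $\psi>0$ with $\psi''<8v\psi$.

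Put $\bar T_i=2\big(1-\frac43\ell^{-2}v(i/\ell)\big)$ for $0\le i\le\ell+1$. Taylor's formula gives
$$1-\bar T_i^{-1}-t(\bar T_{i-1}+\bar T_i+\bar T_{i+1})=\tfrac49(\lambda_1-\lambda)\ell^{-4}+O(\ell^{-6})>0 .$$
The $T_i$ are obtained by iterating $T_i\mapsto(1-t(T_{i-1}+T_i+T_{i+1}))^{-1}$ from $0$, with $T_0=T_{\ell+1}=0$. By induction, $T_i\le\bar T_i$. With $\psi_i=\psi(i/\ell)$, it follows that
$$(M\psi)_i\le\psi_i+\tfrac13\ell^{-2}(\psi''-8v\psi)(i/\ell)+O(\ell^{-3})\le(1-c\ell^{-2})\psi_i .$$
So the row sums of $M^m$ are at most $C(1-c\ell^{-2})^m$.

Also, $M$ is at most $1+C\ell^{-2}$ times the kernel of the walk with uniform steps in $\{-1,0,1\}$. Hence $(M^m)_{ij}\le Cm^{-1/2}$ for $m\le\ell^2$. For $m>\ell^2$, writing $M^m=M^{m-\ell^2}M^{\ell^2}$ gives $(M^m)_{ij}\le C\ell^{-1}(1-c\ell^{-2})^{m-\ell^2}$. Summing over $m$ proves (4.1). ∎

### 4.2 The upper bound

Fix $0<\lambda<\lambda_c$ and $0<\varepsilon<\frac12$, and put $\delta=\varepsilon/(8k)$. Under $\mathbb P$, sample $U_1,\dots,U_k$ independently from $\mu$. Let $E(r)$ be the event that
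$$\max_x\min_id(x,U_i)<(1+2\varepsilon)r\qquad\text{and}\qquad\min_{i\ne j}d(U_i,U_j)>\delta r .$$

**Step 1: random centres.** We claim that
$$\int_0^\infty v^{k-7/2}\exp\big(\lambda(1+3\varepsilon)^{-4}v\big)\,\mathbb P\big(E(v^{-1/4})\big)\,dv<\infty.\tag{4.2}$$
Let $P_{n,\ell}$ be the probability of the analogue of $E(\ell)$ for $k$ independent uniform vertices $u_1,\dots,u_k$ of the quadrangulation $Q_n$ of (A5), with its graph distance. The conditions are open. So (A5) gives $\liminf P_{n,\ell}\ge\mathbb P(E(v^{-1/4}))$ when $\ell\to\infty$ and $8n/(9\ell^4)\to v$.

For a configuration in this event, choose integers $\tau_i\in[0,\delta\ell]$, each with the parity of the distance from $u_i$ to the root vertex. There are at least $\lfloor\delta\ell/2\rfloor^k$ choices, and all are admissible in Miermont's bijection (A5). The resulting labels lie in $\{1,\dots,\ell'\}$, where $\ell'=\lfloor(1+3\varepsilon)\ell\rfloor$. Forgetting the root is at most $4n$-to-one, so
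$$a_n(\ell')\ge c\,12^nn^{k-7/2}\ell^kP_{n,\ell}.$$
We insert this in Lemma 4.2 and divide by $\ell^{5k-10}$. The left side becomes a Riemann sum in $v=8n/(9\ell^4)$, and Fatou's lemma gives (4.2).

**Step 2: finding the centres.** By (A6) and the convergence in (A5), the sphere is a.s. covered by $k$ closed balls of radius $D/2$. Let $x_1,\dots,x_k$ be their centres, and suppose that $r\le D\le2r$.

By connectedness, for each $i$ there are points at distances $j\varepsilon r/k$ from $x_i$, for $0\le j<k$. Any point of the sphere is at distance less than $4\delta r$ from at most one of these $k$ points. We can therefore choose successively points $x_i'\in B(x_i,\varepsilon r)$ at mutual distances at least $4\delta r$. If $U_i\in B(x_i',\delta r)$ for every $i$, then $E(r')$ holds for all $r'\in[r,(1+\varepsilon)r]$.

Let $\nu=\exp(-\varepsilon r^{-4})$ and $F=\{\inf_x\mu(B(x,\delta r))\ge\nu\}$. For all such $r'$, we have shown that
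$$\mathbb P(E(r'))\ge\nu^k\,\mathbb P(r\le D\le2r,\ F).$$
By (A4), $\mathbb P(F^c)\le C_q(\nu^{1/5}/(\delta r))^q$ for every $q$. Hence $r^4\log\mathbb P(F^c)\to-\infty$. Restricting (4.2) to $(1+\varepsilon)^{-4}r^{-4}\le v\le r^{-4}$ now gives
$$\limsup_{r\to0}r^4\log\mathbb P(r\le D\le2r)\le k\varepsilon-\lambda(1+\varepsilon)^{-4}(1+3\varepsilon)^{-4}.$$
Let $\varepsilon\to0$ and $\lambda\uparrow\lambda_c$. Summing the resulting bound over the scales $2^{-j}r$, $j\ge0$, we obtain
$$\limsup_{r\to0}r^4\log\mathbb P(D\le2r)\le-\lambda_c.\tag{4.3}$$

### 4.3 The lower bound

Fix $\lambda>\lambda_c$. We first show that
$$\mathbb N_0(\sigma\ge S,\ R\le1)\ge e^{-\lambda S}\quad\text{for arbitrarily large }S.\tag{4.4}$$
Suppose not. Then
$$v_z(x)=\mathbb N_x\big[1-e^{-z\sigma}\mathbf 1_{\{Z(\mathcal T)\subset(0,1)\}}\big],\qquad x\in(0,1),$$
is holomorphic on $\{\operatorname{Re}z>-\lambda\}$ and locally bounded in $(x,z)$. By (A2), $v_z''=4v_z^2-2z$ for $z>0$. In the sense of distributions, this identity extends analytically to any $z\in(-\lambda,-\lambda_c)$. A locally bounded distributional solution agrees a.e. with a classical one. This contradicts Lemma 4.1 and proves (4.4).

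Let $1/\varepsilon$ be an integer, and let $S$ satisfy (4.4). Splitting according to the value of $\Delta$, we find an interval $J\ni0$ of length $1+\varepsilon$ such that
$$\mathbb N_0(\sigma\ge S,\ Z(\mathcal T)\subset J)\ge\theta:=\varepsilon e^{-\lambda S}.$$
In Bismut's decomposition (A3), take a spine of length in $[j,j+1]$, where $j\ge1$ is an integer. Measure the labels of each graft relative to its root. The following three events are independent:

1. The labels of the spine stay in $[-\varepsilon,\varepsilon]$.
2. No graft has a label outside $J+[-\varepsilon,\varepsilon]$.
3. At least $j$ grafts have mass at least $S$ and all their labels in $J$.

The first two have probability at least $e^{-C_\varepsilon j}$. The third has probability at least $e^{-j\theta}(j\theta)^j/j!\ge(\theta/e)^j$. Hence, with $c_\varepsilon$ independent of $S$,
$$\mathbb N_0[\sigma;\ \sigma\ge jS,\ R\le1+5\varepsilon]\ge(c_\varepsilon e^{-\lambda S})^j .$$
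By (4.3), the event $\{\sigma>j^2\}$ contributes $O(e^{-cj^2})$ to the left side. By scaling, the rest is at most $j\,\mathbb P(R\le(1+5\varepsilon)(jS)^{-1/4})$. Taking $j=\lceil(1+5\varepsilon)^4/(Sr^4)\rceil$, we get
$$\liminf_{r\to0}r^4\log\mathbb P(R\le r)\ge-(1+5\varepsilon)^4\big(\lambda-S^{-1}\log c_\varepsilon\big).$$
Let $S\to\infty$ along values satisfying (4.4), then $\varepsilon\to0$ and $\lambda\downarrow\lambda_c$. Together with (4.3), this proves Theorem 1.3. ∎

## Appendix. Results from the literature used in the proofs

**(A1) Re-rooting** (Le Gall [12, 16]). Under $\mathbb N_0$, conditionally on $(\mathcal S,d,\mu)$, the points $\rho$ and $x_*$ are independent with law $\mu/\sigma$. This is an identity between two-pointed metric measure spaces, taken up to isometry.

**(A2) The range of the labels** (Delmas [9]; see also [11]). For $\lambda>0$ and $\omega=(2\lambda)^{1/4}$,
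$$\mathbb N_0[e^{-\lambda\sigma};\Delta>a]=\frac{3\omega^2}{2\sinh^2(\omega a)} .$$
The function $v(x)=\mathbb N_x[1-e^{-\lambda\sigma}\mathbf 1_{\{Z(\mathcal T)\subset(0,l)\}}]$ solves $v''=4v^2-2\lambda$ on $(0,l)$.

**(A3) Spinal decompositions.** Under $\mathbb N_0(\,\cdot\mid\Delta=a)$, let $X$ be the labels along the spine. Then $a+X$ is a Bessel process of dimension $-5$, with drift $-3/x$, started at $a$ and stopped at $0$. Given $X$, the grafts on the two sides form independent Poisson measures with intensity $2\,dt\,\mathbb N_{X_t}(\,\cdot\cap\{\min Z>-a\})$ (Le Gall [14]).

Bismut's decomposition (see [11]) describes the measure $\sigma\,\mathbb N_0$. It is obtained by choosing the length of a spine according to Lebesgue measure, labelling the spine by a Brownian motion $X$, and grafting trees with intensity $2\,dt\,\mathbb N_{X_t}$ on each side.

**(A4) Regularity.** Under $\mathbb P$, the $\frac15$-Hölder constant $C_*$ of $Z\circ p$ has moments of all orders. This follows from Kolmogorov's criterion and the standard bounds $\mathbb E|Z_{p(t)}-Z_{p(t')}|^q\le C_q|t-t'|^{q/4}$. Since $d(p(t),p(t'))\le2C_*|t-t'|^{1/5}$, every ball of radius $r$ has mass at least $\min(1,(r/(2C_*))^5)$.

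**(A5) Quadrangulations.** The number of rooted planar quadrangulations with $n$ faces is asymptotic to $2\pi^{-1/2}12^nn^{-5/2}$, and each has $n+2$ vertices (see [7]). Let $Q_n$ be a uniform one, with the uniform measure on its vertices and the graph distance multiplied by $(9/(8n))^{1/4}$. Then $Q_n$ converges in law to the standard Brownian sphere for the Gromov–Hausdorff–Prokhorov topology ([13, 19] and [15, Theorem 7]). The convergence therefore holds jointly with $k$ uniform marked points [18, Section 6].

Let $u_1,\dots,u_k$ be vertices of an unrooted planar quadrangulation with $n$ faces and graph distance $d_{\rm gr}$. Call integers $\tau_1,\dots,\tau_k$ *admissible* if, for $i\ne j$, $|\tau_i-\tau_j|<d_{\rm gr}(u_i,u_j)$ and $d_{\rm gr}(u_i,u_j)+\tau_i-\tau_j$ is even. Miermont's bijection [18, Theorem 4] encodes these data injectively by a planar map with $n$ edges and $k$ numbered faces. Its vertices are the remaining vertices of the quadrangulation, labelled by $\min_i(d_{\rm gr}(\cdot,u_i)+\tau_i)$. Labels differ by at most $1$ along its edges, and the least label of face $i$ is $\tau_i+1$.

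**(A6) Covering by balls** (Chepoi, Estellon & Vaxès [8]). There is a universal integer $k$, which we may take at least $3$, such that for every integer $\ell$, every finite planar graph of diameter at most $2\ell$ is covered by $k$ balls of radius $\ell$.
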